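\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmi}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\NN}{\mathfrak N}
\DeclareMathOperator{\Hom}{Hom}

\title{Stiefel--Whitney numbers of singular real analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Stiefel--Whitney numbers can be defined for compact
real analytic spaces compatibly with small resolutions. This real form
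of a problem of Goresky and MacPherson was raised by Totaro, who derived
an upper bound from real flops. We show that the bound is not attained:
the only non-zero such number is the Euler characteristic modulo $2$.
The proof uses one threefold singularity, a cone over a toric del Pezzo
surface. In families, its two small resolutions differ by polynomial
generators of the unoriented bordism ring, in every possible degree
greater than $2$. We also prove that Totaro's bound is exact for locally
orientable spaces, and we give variants for birational and for
semialgebraic resolutions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent\textbf{Origin of the problem.}
A small resolution of a complex variety computes its intersection
homology \cite{GM2}. Hence any two small resolutions have the same Euler
characteristic and the same signature. Goresky and MacPherson proposed to
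use this as a test for deciding which characteristic numbers make sense
on singular varieties \cite[Problem 10]{GM}. For Chern numbers, Totaro
showed that a number passing the test must come from the complex
elliptic genus \cite{Tot1}. Borisov and Libgober then constructed that
genus for log terminal varieties \cite{BL}. Totaro's upper bound uses a
single singularity, the threefold node, whose two small resolutions
differ by a flop.

In his 2002 ICM address, Totaro asked the same question for real analytic
spaces, and for topological spaces with similar singularities
\cite[\S 5]{Tot2}. In the unoriented case, characteristic numbers are
Stiefel--Whitney numbers, that is, linear forms on the bordism groups
$\NN_n$. He found that the numbers invariant under real flops are spanned by
\[
w_1^i\,w_{n-i}, \qquad 0 \leq i \leq n .
\]
For $n$ even, they form a space of dimension $\lfloor n/4 \rfloor+1$.
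McTague later defined all of them for real projective normal Gorenstein
varieties, compatibly with algebraic small resolutions \cite{McT}. This
leaves open whether flops are the only obstruction for real analytic
spaces in general.

\bigskip

\noindent\textbf{Small resolutions and the Euler characteristic.}
They are not. By a resolution of a real analytic space we mean a proper
analytic map from a manifold, which is an analytic isomorphism away from
subsets of smaller dimension (Definition \ref{df:small}). Our main result
answers the unoriented question.

\begin{thmi}[see Theorem \ref{thm:main}]\label{thmi:main}
Two classes in $\NN_n$ are represented by two small resolutions of one
compact real analytic space if and only if their Euler characteristics
have the same parity.

In particular, the only Stiefel--Whitney numbers compatible with small
resolutions are $0$ and $w_n$.
\end{thmi}

The new obstruction is a cone over the blow-up of $\RP^1\times\RP^1$ at a
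point. Its two small resolutions are obtained by blowing up a line on
each side of a flop. As in the case of the node, the fibers over the
singular point have dimension $1$. The difference already shows in
dimension $4$: there is a space, singular along a circle, which has one
small resolution that bounds and another that does not (Example
\ref{ex:dim4}).

\bigskip

\noindent\textbf{Fundamental classes and local orientations.}
Theorem \ref{thmi:main} tells us how much of the fundamental class of a
manifold in bordism survives on a singular space. Let $J\subset\NN_*$ be
the homogeneous ideal of classes with even Euler characteristic. We also
show that the loss of Totaro's other numbers is caused by the failure of
$w_1$ to extend across the singularities.

\begin{thmi}[see Theorems \ref{thm:class}, \ref{thm:locor} and Corollary \ref{cor:smallest}]
\label{thmi:positive}
\hfill
\begin{enumerate}
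\item All small resolutions of a compact real analytic space $X$ define
 the same class in $\NN_*(X)/J\NN_*(X)$. The ideal $J$ is the smallest one
 for which this holds for every $X$.
\item The Stiefel--Whitney numbers compatible with small resolutions of
 \emph{locally orientable} compact real analytic spaces are exactly the
 linear combinations of the $w_1^iw_{n-i}$.
\end{enumerate}
\end{thmi}

\bigskip

\noindent\textbf{Other notions of resolution.}
The two resolutions of our cone are given by rational functions without
real poles, and they are analytic isomorphisms over the whole regular
locus. Their complexifications have degree $3$, so they are not
birational. The same construction gives an obstruction for birational
resolutions, provided one identifies algebraic sets which differ by a
birational homeomorphism.\footnote{This identification costs nothing over
$\CC$, where two such varieties have the same resolutions.} At the other
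extreme, one can drop analyticity altogether.

\begin{thmi}[see Propositions \ref{prop:birational} and \ref{prop:semialg}]
\label{thmi:variants}
\hfill
\begin{enumerate}
\item Suppose that a Stiefel--Whitney number extends to compact real
 algebraic sets, compatibly with birational small resolutions and with
 birational homeomorphisms. Then it is $0$ or $w_n$.
\item For $n\geq 3$, no non-zero Stiefel--Whitney number is compatible
 with semialgebraic small resolutions.
\end{enumerate}
\end{thmi}

We do not know whether point (1) remains true without the hypothesis on
birational homeomorphisms.

\bigskip

\noindent\textbf{Comparison with previous works.}
The method of putting a threefold singularity in families over projective
spaces, and testing the difference of its resolutions with the number
$s_n$, is Totaro's \cite{Tot1}. What is new here is the singularity. Real
flops give no indecomposable class in degrees $4,8,16,\dots$, whereas our
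cone does.

The numbers $w_1^iw_{n-i}$ first appeared in the work of Goresky and
Pardon on locally orientable Witt spaces \cite{GP}. Theorem
\ref{thmi:positive}(2) requires no Witt condition, and it extends
McTague's compatibility statement to analytic spaces and analytic maps.
Its ``only if'' half is the theorem of Totaro and McTague on flops.

For real algebraic varieties, the mod $2$ cohomology of a small resolution
is known to be independent of the resolution; see Totaro
\cite[Cor. 3.4]{Tot2}, McCrory and Parusi\'nski \cite{MP} and Hone
\cite{Hon}. Our Proposition \ref{prop:sheaf} is the version of this fact
for analytic maps. Its proof is the argument with fundamental classes of
correspondences due to McNamara and to Hone and Williamson (see \cite{HW}).

\subsection*{Outline of the paper}
Section \ref{sec:small} contains the definitions and the positive
results. In Section \ref{sec:cone} we construct the cone and its two
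resolutions, and we compute the difference of their equivariant
characteristic numbers. Theorem \ref{thmi:main} is proved in Section
\ref{sec:families} and Theorem \ref{thmi:variants} in Section
\ref{sec:variants}.

\section*{Notations and conventions}

Homology, cohomology and sheaves have coefficients in $\FF$. We write
$H^{BM}_*$ for Borel--Moore homology and $\chi$ for the Euler
characteristic modulo $2$.

An \emph{analytic space} is a closed analytic subset of a real analytic
manifold. Dimensions are real dimensions, and the empty set has dimension
$-\infty$. We use freely the dimension theory and the triangulability of
subanalytic sets. Closed smooth manifolds are given an analytic structure
when needed.

A \emph{Stiefel--Whitney number} of degree $n$ is a linear form on
$\NN_n$. Thus $w_n=\chi$, which is zero for $n$ odd. We denote by $s_n$
the additive characteristic class which equals $w_1^n$ on line bundles.
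We use Thom's theorem \cite{Tho} in the following form. Choose
$x_n\in\NN_n$ with $s_n(x_n)=1$, for each $n\geq 2$ such that $n+1$ is not
a power of $2$. Then $\NN_*$ is the polynomial $\FF$-algebra on the $x_n$.
One can take $x_2=[\RP^2]$.

\section{Small resolutions and fundamental classes}\label{sec:small}

\subsection{Definition of small resolutions}

\begin{df}\label{df:small}
Let $X$ be an analytic space of dimension $n$. A \emph{resolution} of $X$
is a proper analytic map $f:Y\to X$, with $Y$ an analytic manifold of pure
dimension $n$, for which there is a closed subanalytic subset
$\Sigma\subset X$ such that:
\begin{itemize}
\item $\Sigma$ and $f^{-1}(\Sigma)$ have dimension $<n$;
\item $X-\Sigma$ is an analytic manifold and $f$ is an analytic
 isomorphism over it.
\end{itemize}
The resolution is \emph{small}\footnote{This is the condition of
\cite[6.2]{GM2}, called IH-small in \cite{Tot1,Tot2}.} if, for every
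$i\geq 1$,
\begin{equation}\label{eq:small}
\dim\{x\in X \mid \dim f^{-1}(x)\geq i\}<n-2i .
\end{equation}
\end{df}

The set $\Sigma$ can be replaced by any larger closed subanalytic subset
of dimension $<n$. Small resolutions are stable under restriction to open
subsets of $X$, under disjoint unions in a given dimension, and under
products with a manifold.

\begin{df}
A Stiefel--Whitney number of degree $n$ is \emph{compatible with small
resolutions} if it takes the same value on any two small resolutions of a
compact analytic space of dimension $n$.
\end{df}

Equivalently, it extends to a function of compact analytic spaces whose
value on $X$ is its value on each small resolution of $X$.

\subsection{Comparison of two small resolutions}

\begin{num}\label{num:BH}
By a theorem of Borel and Haefliger \cite[\S 3]{BH}, an analytic space
$W$ of dimension $d$ has a \emph{fundamental class} $[W]\in H_d^{BM}(W)$.
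It restricts to the usual fundamental class on any open subset which is an
analytic manifold of dimension $d$. In particular it is not zero.
\end{num}

\begin{prop}\label{prop:sheaf}
Let $f_1:Y_1\to X$ and $f_2:Y_2\to X$ be small resolutions. Then
$Rf_{1*}\FF$ and $Rf_{2*}\FF$ are isomorphic in the derived category of
sheaves on $X$. In particular
$H^*(f_1^{-1}(x))\simeq H^*(f_2^{-1}(x))$ for all $x\in X$.
\end{prop}

\begin{proof}
Choose one set $\Sigma$ as in Definition \ref{df:small} for both maps, and
put $U=X-\Sigma$. For $r,s\in\{1,2\}$, put $A_r=Rf_{r*}\FF$ and
$W_{rs}=Y_r\times_X Y_s$. This is an analytic subset of $Y_r\times Y_s$.
Let $p:W_{rs}\to Y_s$ be the projection. Adjunction, proper base change
and Poincar\'e duality on $Y_s$ give isomorphisms
\[
\Hom(A_r,A_s)\simeq\Hom(Rp_!\FF,\FF)\simeq H^0(W_{rs},p^!\FF)
 \simeq H_n^{BM}(W_{rs}),
\]
which commute with restriction to open subsets of $X$. Over $U$, both
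complexes are the constant sheaf, $W_{rs}$ is identified with $U$, and the
identity corresponds to the fundamental class of $U$.

Let $W'_{rs}$ be the part of $W_{rs}$ above $\Sigma$. Cut $\Sigma$ into
subanalytic pieces over which the fibers of $f_r$ and $f_s$ have constant
dimensions $i$ and $j$. Above a piece of dimension $d$ with non-empty
fibers, $W'_{rs}$ has dimension $d+i+j\leq d+2\max(i,j)$. This is $<n$:
use $\dim\Sigma<n$ if $i=j=0$, and \eqref{eq:small} otherwise. Hence
$\dim W'_{rs}<n$.

It follows that $W_{rs}$ has dimension $n$. So $[W_{rs}]$ defines a
morphism $\gamma_{rs}:A_r\to A_s$ which is the identity over $U$. It also
follows that $H_n^{BM}(W'_{rs})=0$, so that a morphism $A_r\to A_s$ is
determined by its restriction to $U$. Therefore $\gamma_{12}$ and
$\gamma_{21}$ are inverse to each other. The last assertion follows by
taking stalks.
\end{proof}

\subsection{Whitney classes and bordism}

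\begin{num}\label{num:whitney}
Let $X$ be a compact analytic space. Given a closed manifold $Y$ and a map
$f:Y\to X$, put
\[
w(f)=f_*\big(w(TY)\cap[Y]\big)\in H_*(X).
\]
This defines an additive map $w:\NN_*(X)\to H_*(X)$. For a closed manifold
$N$ and $\xi\in\NN_*(X)$, the Whitney sum formula gives
\begin{equation}\label{eq:linear}
w([N]\cdot\xi)=\chi(N)\,w(\xi).
\end{equation}

Sullivan's Whitney homology classes \cite{Sul} extend to a natural
transformation from mod $2$ Euler constructible functions to homology,
which sends the function $1$ on a closed manifold $Y$ to $w(TY)\cap[Y]$.
See \cite{FMP} for the piecewise linear case and \cite[\S 4]{FMc} for the
subanalytic case. We need only the following consequence: \emph{if $f$ is
analytic, then $w(f)$ depends only on the function
$x\mapsto\chi(f^{-1}(x))$ on $X$.}
\end{num}

\begin{thm}\label{thm:class}
Let $f_1:Y_1\to X$ and $f_2:Y_2\to X$ be small resolutions of a compact
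analytic space. Then $w(f_1)=w(f_2)$, and the classes of $f_1$ and $f_2$
agree in $\NN_*(X)/J\NN_*(X)$. In particular $\chi(Y_1)=\chi(Y_2)$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:sheaf} and
Paragraph \ref{num:whitney}.

As $X$ is a finite polyhedron, the $\NN_*$-module $\NN_*(X)$ has a
homogeneous basis $(\xi_\ell)$ which lifts a basis of $H_*(X)$; see
\cite[\S 17]{CF}. The component of highest degree of $w(\xi_\ell)$ is the
homology class of $\xi_\ell$. So the $w(\xi_\ell)$ are linearly
independent. Write $[f_1]+[f_2]=\sum_\ell y_\ell\,\xi_\ell$ with
$y_\ell\in\NN_*$ homogeneous. By \eqref{eq:linear} we get
$\sum_\ell\chi(y_\ell)\,w(\xi_\ell)=0$. Hence every $y_\ell$ lies in $J$.
The last assertion follows by mapping $X$ to a point.
\end{proof}

\subsection{The locally orientable case}

The following definition is adapted from \cite{GP}.

\begin{df}\label{df:locor}
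An analytic space $X$ of dimension $n$ is \emph{locally orientable} if
there are a closed subanalytic subset $\Sigma$ of dimension $\leq n-2$ and
a class $\omega\in H^1(X)$ such that $X-\Sigma$ is an analytic manifold of
pure dimension $n$, on which $\omega$ restricts to $w_1$.
\end{df}

\begin{ex}\label{ex:locor}
Let $X$ be the zero set of an analytic section of a line bundle $L$ on a
manifold $P$, transverse to the zero section away from a subset of
codimension $\geq 2$ in $X$. Then $X$ is locally orientable, with
$\omega=w_1(TP)+w_1(L)$. The same holds for the real locus of a normal
Gorenstein variety over $\RR$ having a smooth real point: take for $\omega$
the class $w_1$ of the canonical line bundle.
\end{ex}

\begin{lm}\label{lm:w1}
With the notations of Definition \ref{df:locor}, every small resolution
$f:Y\to X$ satisfies $f^*\omega=w_1(TY)$.
\end{lm}

\begin{proof}
Put $V=X-\Sigma$. Both $f^{-1}(V)\to V$ and the identity of $V$ are small
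resolutions. By Proposition \ref{prop:sheaf}, each fiber of $f$ over $V$
has the cohomology of a point. It is a compact analytic space, so it is a
point by Paragraph \ref{num:BH}. Being proper, $f$ is thus a homeomorphism
over $V$. Since $w_1$ is the orientation character, $f^*\omega$ and
$w_1(TY)$ agree on $f^{-1}(V)$.

The set $f^{-1}(\Sigma)$ has dimension $\leq n-2$. Indeed, the union of
its finite fibers has dimension $\leq\dim\Sigma$, and for $i\geq1$ the
union of the fibers of dimension $i$ has dimension $<n-i$ by
\eqref{eq:small}. So $H^{BM}_{n-1}(f^{-1}(\Sigma))=0$, and the restriction
$H^1(Y)\to H^1(f^{-1}(V))$ is injective.
\end{proof}

\begin{num}\label{num:flops}
Two closed $n$-manifolds are related by a \emph{real flop} if they are the
two small resolutions of a space which, near its singular set, is a bundle
of threefold nodes $\{xw=yz\}$ over a closed $(n-3)$-manifold. According
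to \cite[Th. 5.1]{Tot2} and \cite{McT}, the Stiefel--Whitney numbers
invariant under real flops are spanned by the $w_1^iw_{n-i}$.
\end{num}

\begin{thm}\label{thm:locor}
A Stiefel--Whitney number of degree $n$ takes the same value on any two
small resolutions of a locally orientable compact analytic space if and
only if it is a linear combination of the $w_1^iw_{n-i}$.
\end{thm}

\begin{proof}
Let $f:Y\to X$ be a small resolution of such a space. By Lemma
\ref{lm:w1},
\[
w_1^iw_{n-i}[Y]=\langle\omega^i,w(f)\rangle .
\]
By Theorem \ref{thm:class}, the right hand side does not depend on $f$.

Conversely, let $Y_1$ and $Y_2$ be related by a real flop. Then
$[Y_1]+[Y_2]$ is the class of the manifold obtained by gluing
neighborhoods of the two exceptional loci along their common boundary. So
it depends only on the bundle of nodes. We can take this bundle analytic
and replace the singular space by its fiberwise projective closure. The
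latter is locally orientable by Example \ref{ex:locor}. Hence a number as
in the statement is invariant under real flops, and Paragraph
\ref{num:flops} applies.
\end{proof}

\section{A cone with two small resolutions}\label{sec:cone}

\subsection{Two toric threefolds}

\begin{num}\label{num:cox}
Let $T=(\RR^\times)^3$ act on $\RR^6$ as follows: the element
$(\lambda,\mu,\kappa)$ multiplies each coordinate by the factor written
below it.
\[
\begin{array}{cccccc}
u_0 & u_1 & v_0 & v_1 & e & t \\ \hline
\lambda & \lambda\kappa & \mu & \mu\kappa & \kappa^{-1} & \lambda\mu
\end{array}
\]
We call this factor the \emph{degree} of the coordinate. Put
\[
u=(u_0,eu_1),\qquad v=(v_0,ev_1).
\]
These vectors of $\RR^2$ have degrees $\lambda$ and $\mu$. Define
\begin{align*}
M_1&=\{u\neq0,\ (v,t)\neq0,\ (u_1,v_1)\neq0\}/T,\\
M_2&=\{v\neq0,\ (u,t)\neq0,\ (u_1,v_1)\neq0\}/T.
\end{align*}

The quotient of $\{(u,v,t)\in\RR^5 \mid u\neq0,\ (v,t)\neq0\}$ by the
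action of $(\lambda,\mu)$ is an $\RP^2$-bundle over $\RP^1$. The manifold
$M_1$ is its blow-up along the line, contained in a fiber, where the second
coordinates of $u$ and $v$ vanish. The exceptional divisor is $e=0$. Thus
$M_1$ is the real locus of a smooth projective toric threefold, written in
its Cox coordinates. The same holds for $M_2$, by exchanging the letters
$u$ and $v$.
\end{num}

\begin{num}\label{num:Z}
Let $Z_1\subset M_1$ be the subset $v=0$, and $Z_2\subset M_2$ the subset
$u=0$. Each is a union of two circles; for example
\[
Z_1=\{v_0=v_1=0\}\cup\{v_0=e=0\}.
\]
The two complements are equal:
\[
M_1-Z_1=M_2-Z_2=\{u\neq0,\ v\neq0,\ (u_1,v_1)\neq0\}/T=:M^\circ .
\]
Forgetting $t$ makes $M^\circ$ a line bundle, with fiber coordinate $t$,
over a surface $D$. This surface is the blow-up of $\RP^1\times\RP^1$ at
the point where the second coordinates of $u$ and $v$ vanish.
\end{num}

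\begin{num}\label{num:G}
Let $G=\{\pm1\}^3$ act on $M_1$ and $M_2$ by changing the signs of $u_0$,
$v_0$ and $t$. The two actions agree on $M^\circ$. The group $T$ acts simply
transitively on triples $(u_1,v_1,e)$ of non-zero numbers. Therefore the
torus of $M_1$ and $M_2$ is the group which rescales $u_0$, $v_0$ and $t$,
and $G$ is its $2$-torsion subgroup.
\end{num}

\subsection{The cone and its resolutions}

\begin{num}\label{num:cone}
Consider the $13$ monomials
\[
m_{ij}=u_0^{3-i}u_1^{i}\,v_0^{3-j}v_1^{j}\,e^{i+j-2},
\qquad 0\leq i,j\leq3,\quad i+j\geq2 .
\]
They all have degree $\lambda^3\mu^3\kappa^2$. They form a basis of
sections of the line bundle $\mathcal O(3,3)(-2E)$ on the toric surface
with real locus $D$, where $E$ is the exceptional curve. This line bundle
has degrees $2,1,1,3,3$ on the five toric curves, so it is very ample.
Hence $m=(m_{ij})$ embeds $D$ in $\RP^{12}$.

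Let $C\subset\RP^{13}$ be the cone over $D$ with vertex $o=(0:1)$:
\[
C=\{(\xi:s)\mid \xi\in\RR^{13},\ s\in\RR,\ \xi=0\text{ or }[\xi]\in D\}.
\]
It is a compact real algebraic set of dimension $3$, with regular locus
$C-\{o\}$. We let $G$ act linearly on $\RP^{13}$, on $\xi_{ij}$ as on
$m_{ij}$ and on $s$ as on $t$. This action preserves $C$.
\end{num}

\begin{prop}\label{prop:maps}
Put $\nu=u_1^2\,|v|^2+v_1^2\,|u|^2$, where $|\cdot|$ is the Euclidean norm.
The formulas
\[
F_1=\Big(m\ :\ \nu\,t+\frac{u_1^2}{|u|^2}\,t^3\Big),\qquad
F_2=\Big(m\ :\ \nu\,t+\frac{v_1^2}{|v|^2}\,t^3\Big)
\]
define $G$-equivariant analytic maps $F_r:M_r\to C$, for $r=1,2$. The map
$F_r$ sends $Z_r$ to $o$ and induces an analytic isomorphism
$M^\circ\to C-\{o\}$. In particular, $F_1$ and $F_2$ are small resolutions
of $C$.
\end{prop}

\begin{proof}
By symmetry, we can assume $r=1$. Since $u\neq0$, all the entries of $F_1$
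are analytic. The function $\nu$ has degree $\lambda^2\mu^2\kappa^2$ and
$u_1^2/|u|^2$ has degree $\kappa^2$. So all the entries have degree
$\lambda^3\mu^3\kappa^2$.

They do not vanish simultaneously. Indeed, if $v\neq0$ then $m\neq0$, since
$m$ defines a point of $D$. If $v=0$ then $t\neq0$, and the last entry is
\[
t\Big(v_1^2\,|u|^2+\frac{u_1^2\,t^2}{|u|^2}\Big).
\]
It is not zero because $(u_1,v_1)\neq0$. Moreover $m=0$ in this case: the
monomial $m_{ij}$ is divisible by $v_0$ if $j<3$, and by $ev_1$ if $j=3$.
Thus $F_1$ is a well defined analytic map to $C$, and it sends $Z_1$ to $o$.
It is equivariant because $\nu$ and $u_1^2/|u|^2$ are $G$-invariant.

The restriction $M^\circ\to C-\{o\}$ is a map over $D$. Locally on $D$,
choose analytic representatives $(u_0,u_1,v_0,v_1,e)$. Then $t$ and $s$
become fiber coordinates, and the map reads
\[
s=\nu\,t+\gamma\,t^3,\qquad \gamma=u_1^2/|u|^2\geq0 .
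\]
Here $\nu>0$, because $u$, $v$ and $(u_1,v_1)$ are non-zero. So
$t\mapsto s$ is a bijection of $\RR$ with positive derivative. The
restriction is therefore an analytic isomorphism.

Finally, the only fiber of positive dimension is the curve $Z_1$, and
\eqref{eq:small} reduces to $0<3-2$.
\end{proof}

\subsection{Equivariant characteristic numbers}

\begin{num}\label{num:localization}
We identify $H^1(BG)$ with the group of characters of $G$, written
additively. For a closed $G$-manifold $M$ of dimension $3$, let
\[
I_n(M)\in H^{n-3}(BG)
\]
be the integral, along the fibers of $EG\times_GM\to BG$, of the class
$s_n$ of the vertical tangent bundle. Assume that $M^G$ is finite, and let
$x_p,y_p,z_p$ be the weights of $G$ on the tangent space at a fixed point
$p$. The localization formula \cite{tD,KS} states that
\begin{equation}\label{eq:localization}
I_n(M)=\sum_{p\in M^G}\frac{x_p^n+y_p^n+z_p^n}{x_p\,y_p\,z_p}
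\end{equation}
in the field of fractions of $H^*(BG)$.
\end{num}

\begin{num}\label{num:weights}
Let $\alpha,\beta,\tau$ be the characters by which $G$ acts on $u_0,v_0,t$.
We will use the basis
\[
a=\alpha+\beta+\tau,\qquad b=\beta+\tau,\qquad c=\alpha+\tau .
\]
Thus $H^*(BG)=\FF[a,b,c]$, and $\alpha=a+b$, $\beta=a+c$, $\tau=a+b+c$.

On each toric chart $\RR^3$ of $M_r$, the group $G$ acts through a basis of
characters (Paragraph \ref{num:G}). So the fixed points are the origins of
the charts. There are eight charts, each defined by the non-vanishing of
three coordinates. Five of the origins satisfy $t=0$ and lie in $M^\circ$.
For $M_1$, the three others are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc|ccc}
\text{non-zero} & \multicolumn{3}{c|}{\text{coordinates on the chart}}
 & \multicolumn{3}{c}{\text{weights}} \\ \hline
u_0,\,u_1,\,t & u_0^2v_1/(u_1t) & u_0v_0/t & eu_1/u_0 & \tau & a & a+b \\
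u_0,\,v_1,\,t & u_1t/(u_0^2v_1) & u_0v_0/t & eu_0v_1/t & \tau & a & c \\
e,\,u_1,\,t & e^2u_1v_1/t & eu_1v_0/t & u_0/(eu_1) & \tau & b & a+b
\end{array}
\]
Exchanging $u$ and $v$ exchanges $b$ and $c$ and fixes $a$. Hence the
weights at the three fixed points of $Z_2$ are
\[
(\tau,\,a,\,a+c),\qquad(\tau,\,a,\,b),\qquad(\tau,\,c,\,a+c).
\]
\end{num}

\begin{prop}\label{prop:difference}
For $n\geq3$, consider the polynomial
\[
\sigma_n(x,y)=\frac{x^{n+1}+y^{n+1}+(x+y)^{n+1}}{xy(x+y)}\in\FF[x,y].
\]
Then
\begin{equation}\label{eq:difference}
I_n(M_1)+I_n(M_2)=\frac{\sigma_n(a,b)+\sigma_n(a,c)}{a+b+c}.
\end{equation}
This class is non-zero whenever $n+1$ is not a power of $2$.
\end{prop}

\begin{proof}
We apply \eqref{eq:localization}. The fixed points in $M^\circ$ occur on
both manifolds with the same weights, so their terms cancel. Each of the
six remaining points has the weight $\tau$. Its two other weights form a
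pair, and these pairs are exactly the three pairs taken from
$\{a,b,a+b\}$ and the three pairs taken from $\{a,c,a+c\}$.

If $x+y+z=0$, the three pairs taken from $\{x,y,z\}$ contribute
\[
\frac{\tau^n(x+y+z)+(x^n+y^n)z+(y^n+z^n)x+(z^n+x^n)y}{\tau\,xyz}
=\frac{x^{n+1}+y^{n+1}+z^{n+1}}{\tau\,xyz}.
\]
This equals $\sigma_n(x,y)/\tau$, which proves \eqref{eq:difference}.

Assume that $n+1$ is not a power of $2$. Then
$(x+y)^{n+1}\neq x^{n+1}+y^{n+1}$. So $\sigma_n$ is a non-zero homogeneous
symmetric polynomial of degree $n-2>0$. It must involve its second
variable. Since $a,b,c$ are algebraically independent, we get
$\sigma_n(a,b)\neq\sigma_n(a,c)$.
\end{proof}

\section{Families of cones and the main theorem}\label{sec:families}

\subsection{Indecomposable classes}

\begin{num}\label{num:families}
Let $\tilde B\to B$ be a principal $G$-bundle over a closed manifold $B$ of
dimension $n-3$. Put
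\[
X=\tilde B\times_GC,\qquad Y_r=\tilde B\times_GM_r\quad(r=1,2).
\]
Then $X$ is a compact analytic subset of the manifold
$\tilde B\times_G\RP^{13}$. It has dimension $n$, and its singular locus is
the copy of $B$ formed by the vertices.

By Proposition \ref{prop:maps}, $F_r$ induces an analytic map $Y_r\to X$.
It is an isomorphism over $X-B$ and its fibers over $B$ have dimension $1$.
As $n-3<n-2$, it is a small resolution.
\end{num}

\begin{prop}\label{prop:generators}
Let $n\geq4$ be such that $n+1$ is not a power of $2$. There are a product
$B=\RP^i\times\RP^j\times\RP^k$ of dimension $n-3$ and a principal
$G$-bundle over $B$ such that the class
\[
z_n=[Y_1]+[Y_2]\in\NN_n
\]
satisfies $s_n(z_n)=1$ and $\chi(z_n)=0$.
\end{prop}

\begin{proof}
Consider first any bundle as in Paragraph \ref{num:families}, with
classifying map $\varphi:B\to BG$. The tangent bundle of $Y_r$ is the sum of
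the vertical tangent bundle and the pullback of $TB$. The class $s_n$ is
additive, and $s_n(TB)=0$ because $\dim B<n$. Hence
\begin{equation}\label{eq:sn}
s_n\big([Y_1]+[Y_2]\big)
=\big\langle\varphi^*\big(I_n(M_1)+I_n(M_2)\big),[B]\big\rangle .
\end{equation}

By Proposition \ref{prop:difference}, some monomial $a^ib^jc^k$ with
$i+j+k=n-3$ has coefficient $1$ in $I_n(M_1)+I_n(M_2)$. Take
$\tilde B=S^i\times S^j\times S^k$, with $G$ acting by signs on the three
spheres through $a$, $b$ and $c$. Then $\varphi^*$ sends $a,b,c$ to the
degree one classes of the three projective spaces. The right hand side of
\eqref{eq:sn} is the chosen coefficient, so $s_n(z_n)=1$.

The fiber $M_r$ is a closed manifold of odd dimension. Thus $\chi(Y_r)=0$.
\end{proof}

\begin{ex}\label{ex:dim4}
For $n=4$ we have $\sigma_4(x,y)=x^2+xy+y^2$, and \eqref{eq:difference}
becomes $b+c=\alpha+\beta$. Let $X$, $Y_1$ and $Y_2$ be the mapping tori of
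the element of $G$ which changes only the sign of $u_0$. Since
$s_4=w_1^4$, formula \eqref{eq:sn} gives $w_1^4[Y_1]\neq w_1^4[Y_2]$,
whereas $w_4$ vanishes on both. These two numbers detect $\NN_4$. So one of
the two small resolutions of $X$ bounds, and the other is bordant to
$\RP^4\sqcup(\RP^2\times\RP^2)$.
\end{ex}

\subsection{The main theorem}

\begin{lm}\label{lm:ideal}
The classes $z_n$ of Proposition \ref{prop:generators} generate the ideal
$J$. A Stiefel--Whitney number of degree $n$ which vanishes on $J$ is $0$ or
$w_n$.
\end{lm}

\begin{proof}
By Thom's theorem, $\NN_*$ is the polynomial algebra on $[\RP^2]$ and the
$z_n$. The $z_n$ lie in $J$, and no power of $[\RP^2]$ does. This gives the
first assertion. The second holds because $J\cap\NN_n$ is the kernel of
$w_n$.
\end{proof}

\begin{thm}\label{thm:main}
Let $y_1,y_2\in\NN_n$. The following conditions are equivalent:
\begin{enumerate}
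\item[(i)] there is a compact analytic space with two small resolutions
 $Y_1$, $Y_2$ such that $[Y_1]=y_1$ and $[Y_2]=y_2$;
\item[(ii)] $\chi(y_1)=\chi(y_2)$.
\end{enumerate}
The Stiefel--Whitney numbers of degree $n$ compatible with small
resolutions are exactly $0$ and $w_n$.
\end{thm}

\begin{proof}
Theorem \ref{thm:class} shows that (i) implies (ii).

Assume (ii). By Lemma \ref{lm:ideal}, we can write
$y_1+y_2=\sum_\ell z_\ell\,[N_\ell]$ with $N_\ell$ a closed manifold of
dimension $n-\ell$. Take the product of $N_\ell$ with the space that defines
$z_\ell$, and then the disjoint union over $\ell$. We obtain a space $X'$
with two small resolutions such that $[Y'_1]+[Y'_2]=y_1+y_2$. Let $N$ be a
non-empty closed manifold in the class $y_1+[Y_1']$. Then $Y'_1\sqcup N$ and
$Y'_2\sqcup N$ are small resolutions of $X'\sqcup N$, with classes $y_1$ and
$y_2$.

Thus a Stiefel--Whitney number is compatible with small resolutions if and
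only if it vanishes on $J$. We conclude by Lemma \ref{lm:ideal}.
\end{proof}

\begin{cor}\label{cor:smallest}
Let $J'$ be an ideal of $\NN_*$. Assume that, for every compact analytic
space $X$, all small resolutions of $X$ have the same class in
$\NN_*(X)/J'\NN_*(X)$. Then $J\subset J'$.
\end{cor}

\begin{proof}
Mapping $X$ to a point shows that $J'$ contains the classes $z_n$.
\end{proof}

\begin{rem}
Disjoint unions are not needed for the last assertion of Theorem
\ref{thm:main}. By linearity, it is enough to test a Stiefel--Whitney
number on the classes $z_\ell[N]$ with $N$ connected. The conclusion
therefore holds already for connected spaces whose singular locus is a
manifold of codimension $3$, along which the space is locally a product
with the cone $C$.
\end{rem}

\section{Other notions of resolution}\label{sec:variants}

\subsection{The birational case}

\begin{num}
We use real algebraic sets and regular maps in the sense of \cite{BCR}. Call
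a regular map between compact real algebraic sets of dimension $n$
\emph{birational} if it induces a biregular isomorphism between the
complements of two algebraic subsets of dimension $<n$. A \emph{birational
homeomorphism} is a birational regular map which is a homeomorphism. A
\emph{birational small resolution} is a birational regular map, with
non-singular source, which is a small resolution.
\end{num}

\begin{prop}\label{prop:birational}
Let $P$ be a Stiefel--Whitney number of degree $n$, and let $\bar P$ be an
$\FF$-valued function on compact real algebraic sets of dimension $n$.
Assume that:
\begin{enumerate}
\item $\bar P(X)=P[Y]$ for every birational small resolution $Y\to X$;
\item $\bar P(X)=\bar P(X')$ for every birational homeomorphism $X'\to X$.
\end{enumerate}
Then $P$ is $0$ or $w_n$.
\end{prop}

\begin{proof}
Let $\pi_r:Y_r\to B$, $r=1,2$, be the two bundles which define one of the
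classes $z_\ell$. They are algebraic. Indeed, the monomials $u_0v_0/t$,
$eu_1v_0/t$ and $eu_0v_1/t$ form a basis of characters of the torus of
$M_r$, lifting $a,b,c$. So $Y_r$ is the real locus of the smooth projective
toric bundle over $\PP^i\times\PP^j\times\PP^k$ attached to the three
tautological line bundles. The subset $Z'_r=\tilde B\times_GZ_r$ is
algebraic, and the identification $Y_1-Z'_1=Y_2-Z'_2$ is biregular and
compatible with the projections to $B$.

We collapse $Z'_r$ onto $B$, by the usual algebraic blow-down (see
\cite{AK}). Representing lines by orthogonal projectors, we realize $Y_r$ as
an algebraic subset of the unit sphere of some $\RR^q$. Choose a polynomial
$\rho_r$ whose zero set in $Y_r$ is $Z'_r$. Let $X_r$ be the image of
\[
g_r:Y_r\to B\times\RR\times\RR^q,\qquad
y\mapsto\big(\pi_r(y),\,\rho_r(y),\,\rho_r(y)\,y\big).
\]
It is the union of $B\times\{(0,0)\}$, which we identify with $B$, and of
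the set of triples $(p,h,x)$ such that
\[
h\neq0,\qquad x/h\in Y_r,\qquad \rho_r(x/h)=h,\qquad \pi_r(x/h)=p .
\]
The latter set is Zariski closed in $\{h\neq0\}$. Its Zariski closure
satisfies $|x|^2=h^2$, so it meets $\{h=0\}$ only inside $B$. Hence $X_r$ is
algebraic. The map $g_r$ is biregular over $X_r-B$, with inverse
$(p,h,x)\mapsto x/h$, and its fibers over $B$ have dimension $1$. It is thus
a birational small resolution.

Let $X_3\subset X_1\times_BX_2$ be the union of $B$ and of the graph of the
biregular isomorphism $X_1-B\to X_2-B$. This graph is Zariski closed in
$(X_1-B)\times_BX_2$ and in $X_1\times_B(X_2-B)$. The complement of these two
open sets is $B$. So $X_3$ is a compact algebraic set. Its projections to
$X_1$ and $X_2$ are bijective, and biregular away from $B$. They are
therefore birational homeomorphisms.

For a compact non-singular real algebraic set $N$ of dimension $n-\ell$, we
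deduce
\[
P[Y_1\times N]=\bar P(X_1\times N)=\bar P(X_3\times N)
=\bar P(X_2\times N)=P[Y_2\times N].
\]
Every bordism class contains such an $N$ \cite{Mil}. We conclude by Lemma
\ref{lm:ideal}.
\end{proof}

\subsection{The semialgebraic case}

\begin{num}
Let $X$ be a compact semialgebraic set of dimension $n$. A
\emph{semialgebraic small resolution} of $X$ is a continuous semialgebraic
surjection $f:Y\to X$ from a closed Nash manifold of dimension $n$, which
satisfies \eqref{eq:small} and is a homeomorphism over the complement of a
closed semialgebraic subset of dimension $\leq n-2$. The fiber product of two
such maps need not have a fundamental class, and the Euler characteristic is
lost as well.
\end{num}

\begin{prop}\label{prop:semialg}
Let $n\geq3$. A Stiefel--Whitney number of degree $n$ which takes the same
value on any two semialgebraic small resolutions of the same set is zero.
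\end{prop}

\begin{proof}
The resolutions which define the classes $z_\ell$ are semialgebraic, and so
are their products with compact non-singular real algebraic sets. By Lemma
\ref{lm:ideal}, the number is $0$ or $w_n$. It remains to exclude $w_n$ for
even $n\geq4$. Multiplying by $\RP^{n-4}$, we can assume $n=4$.

Let $K$ be the closed unit ball of $\CC^2$, with points
$\zeta=(\zeta_1,\zeta_2)$. Put $\delta=\sqrt{1-|\zeta|^2}$ and
$\varepsilon=\sqrt{1-|\zeta_2|^2}$. Consider the continuous semialgebraic maps
\begin{align*}
q:K&\to\CC^2\times\RR^2, &
 \zeta&\mapsto\big(\delta^2\zeta,\ |\zeta_1|^2,\ |\zeta_2|^2\big),\\
q_1:K&\to\CP^2, & \zeta&\mapsto(\zeta_1:\zeta_2:\delta),\\
q_2:K&\to S^4\subset\CC^2\times\RR, &
 \zeta&\mapsto\Big(\frac{2\delta\zeta_1}{\varepsilon},\ \zeta_2,\
 \frac{2|\zeta_1|^2-\varepsilon^2}{\varepsilon}\Big),
\end{align*}
where $q_2(\zeta)=(0,\zeta_2,0)$ if $\varepsilon=0$. For fixed $\zeta_2$, the
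map $q_2$ sends the disc $|\zeta_1|\leq\varepsilon$ onto the $2$-sphere of
radius $\varepsilon$, by collapsing its boundary. So $q_2$ is onto, as is
$q_1$.

Each of the three maps is injective on the open ball, and sends the open ball
and $S^3$ to disjoint sets. On $S^3$, the fibers of $q$ are the orbits of
$S^1\times S^1$. Those of $q_1$ are the orbits of the diagonal circle, and
those of $q_2$ are the orbits of the first factor. Hence $q$ factors through
$q_1$ and $q_2$. With $X=q(K)$, we get continuous semialgebraic surjections
\[
\CP^2\longrightarrow X\longleftarrow S^4 .
\]
They are homeomorphisms away from the segment $q(S^3)$, over which their
fibers are circles or points. As $1<4-2$, both are small. But
$\chi(\CP^2)=1$ and $\chi(S^4)=0$.
\end{proof}

\end{document}
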